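# A SHORT PROOF OF THE ANCONA–OTTAVIANI THEOREMS ON SINGULAR POINTS OF $\mathcal M_{\mathbb P^3}(c_1,c_2)$

Claude

*Autonomous unpublished manuscript*

**Summary.** Write $\mathcal M(c_1,c_2)$ for the moduli scheme of stable rank-2 bundles on complex $\mathbb P^3$. We give one direct proof of two theorems of Ancona and Ottaviani, covering all the singular points they exhibit.

1) $\mathcal M(0,2\gamma^2-3\beta^2)$ is singular for integers $0\le\beta<\gamma$ with $\gamma\ge2$ and $2\gamma-3\beta>0$.

2) $\mathcal M(-1,(2\gamma^2-3\beta^2+1)/4)$ is singular for odd integers $0<\beta<\gamma$ with $\gamma\ge5$ and $2\gamma-3\beta+1>0$.

The proof maps a Koszul complex to the symmetric square of a monad.

&nbsp;

Singular moduli spaces of stable bundles on $\mathbb P^3$ were found in rank 3 by Miró-Roig [MR], and in rank 2 by Maggesi [Ma], who pulled back bundles with $c_2=2$ by finite maps. Ancona and Ottaviani [AO] obtained 1) and 2) by using Horrocks' weighted pull-back instead. Their smallest example is $\mathcal M(0,5)$, whose components were later determined in [AJTT].

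The proof in [AO] starts from an $SL(2)$-equivariant minimal resolution of a bundle $E$ in $\mathcal M(0,2)$. It describes $H^0E(t)$ and $H^1\mathrm{End}\,E(t)$ as representations, quoting [LP] and [NT] for $H^1\mathrm{End}\,E(-2)$. It then transfers this information through a general cohomology formula for weighted pull-backs. The case $c_1=-1$ also needs a covering of degree 8 and $\mathbb Q$-bundles.

The purpose of this note is to do without all these steps. The symmetric square of the monad is a complex of five terms, and its spectral sequence has a single higher differential. We show that this differential is a fixed injective map multiplied by a scalar $I$, the quadratic invariant of a binary quartic. So the tangent space jumps where $I=0$. The rest of the tangent space is upper semicontinuous and need not be computed. Stability is a divisibility check, and the parity of $c_1$ plays no role.

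The bundles, and the idea of detecting the singularity by a jump of the tangent space, are those of [Ma] and [AO]. Using the square of a monad is classical; for $H^1\mathrm{End}\,E(-2)$ of an instanton bundle we recall it from Le Potier [LP]. Describing a complex by anticommuting operators comes from [BGG]. What we add is the comparison with the Koszul complex of the four forms defining the pull-back, together with the semicontinuity shortcut.

## § 1

We use two general facts. A rank-2 bundle on $\mathbb P^3$ with $c_1\in\{0,-1\}$ is stable if and only if it has no nonzero section [OSS, Ch. II, §1.2]. A family of stable bundles induces a morphism to the moduli scheme, whose Zariski tangent space at $[F]$ is $H^1\mathrm{End}\,F$ [HL, Ch. 4]. As in [AO], "singular" refers to this scheme.

Fix integers $1\le p\le q$, and put $n=p+q$ and $m=\lceil n/2\rceil$. Let $f=(f_1,f_2,f_3,f_4)$ be forms of degrees $p,p,q,q$ in the coordinates $a,b,c,d$, with no common zero on $\mathbb P^3$. They are a regular sequence, so $S=\mathbb C[a,b,c,d]/(f)$ has Hilbert series $(1+z+\dots+z^{p-1})^2(1+z+\dots+z^{q-1})^2$. Hence
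$$S_j\neq0\quad\text{for } 0\le j\le 2n-4. \tag{1.1}$$

For $\alpha=(\alpha_0,\dots,\alpha_4)\in\mathbb C^5$ put
$$N=(\alpha_{i+j})_{0\le i,j\le2},\qquad N_k=\begin{pmatrix}\alpha_k&\alpha_{k+1}\\ \alpha_{k+1}&\alpha_{k+2}\end{pmatrix},\qquad I(\alpha)=\alpha_0\alpha_4-4\alpha_1\alpha_3+3\alpha_2^2 .$$
Let $T\subset\mathbb C^5$ be the open set $\det N\ne0$. Consider the following matrices, acting on row vectors:
$$A(x)=\begin{pmatrix}x_1&x_2&0&x_3&x_4&0\\0&x_1&x_2&0&x_3&x_4\end{pmatrix},\qquad B(x)=\begin{pmatrix}0&-N\\N&0\end{pmatrix}A(x)^{\top}.$$
Multiplying them gives
$$A(x)B(y)=(x_3y_1-x_1y_3)N_0+(x_4y_1-x_1y_4+x_3y_2-x_2y_3)N_1+(x_4y_2-x_2y_4)N_2. \tag{1.2}$$
In particular $A(x)B(x)=0$. Both matrices have rank 2 when $x\ne0$ and $\alpha\in T$. So each $\alpha\in T$ gives a monad
$$M:\quad \mathcal O(-m)^2\xrightarrow{A(f)}\mathcal O(p-m)^3\oplus\mathcal O(q-m)^3\xrightarrow{B(f)}\mathcal O(n-m)^2 .$$
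The cohomology bundles $E_{\alpha,f}$ form a family over $T$, of rank 2 and with
$$c_1=n-2m\in\{0,-1\},\qquad c_2=\tfrac14\left(2n^2-3(q-p)^2+c_1^2\right). \tag{1.3}$$

When $f=(a,b,c,d)$ we write $E_\alpha$. In suitable coordinates every bundle of $\mathcal M(0,2)$ is some $E_\alpha$ ([H], [LP], [NT]). This presentation is the one through which [AO] defines its pull-backs, and we need it only for that definition.

**Lemma 1.** *If $q<5p$, then $E_{\alpha,f}$ is stable for all $\alpha\in T$.*

*Proof.* A section of $E_{\alpha,f}$ lifts to a section $(y,z)$ of $\mathcal O(p-m)^3\oplus\mathcal O(q-m)^3$ killed by $B(f)$. Writing $yN=(y_0,y_1,y_2)$ and $zN=(z_0,z_1,z_2)$, this means
$$f_1z_j+f_2z_{j+1}=f_3y_j+f_4y_{j+1}\qquad(j=0,1).$$
If $p=q$, the $y_j,z_j$ are constants. They vanish because the $f_i$ are linearly independent.

If $p<q$, then $p-m<0$, so $y=0$, and the equations give $f_1^2z_0=f_2^2z_2$. As $f_1,f_2$ are coprime, $f_2^2$ divides $z_0$. But $z_0$ has degree $q-m\le(q-p)/2<2p$. Hence $z_0=0$, and then $z_1=z_2=0$. ∎

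Let $G=(G^{-2}\to\dots\to G^2)$ be a complex of direct sums of line bundles on $\mathbb P^3$, and let $\Gamma G$ be its complex of global sections. Put
$$L(G)=\ker\,(H^3G^{-2}\to H^3G^{-1}),\qquad R(G)=\operatorname{coker}\,(H^0G^1\to H^0G^2).$$

**Lemma 2.** *There is a map $\delta_G:L(G)\to R(G)$, natural in $G$, such that*
$$\dim\mathbb H^1(G)=\dim H^1(\Gamma G)+\dim\ker\delta_G .$$

*Proof.* The hypercohomology spectral sequence $H^j(G^i)\Rightarrow\mathbb H^{i+j}(G)$ lies in the rows $j=0,3$ and the columns $-2\le i\le2$. After the first page, the only possible differential goes from position $(-2,3)$ to position $(2,0)$. This is $\delta_G$. The surviving terms of total degree 1 are $H^1(\Gamma G)$ and $\ker\delta_G$. ∎

## § 2

Place $M$ in degrees $-1,0,1$. Let $V=V^{-1}\oplus V^0\oplus V^1=\mathbb C^2\oplus\mathbb C^6\oplus\mathbb C^2$, with bases $u_1,u_2$; $v_1,\dots,v_6$; $w_1,w_2$ labelling the line bundle summands of $M$.

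The differential of $M$ is $\sum f_i\partial_i$, where $\partial_i:V\to V$ is the operator of degree 1 given by the coefficients of $x_i$ in $A(x)$ and $B(x)$. Then $\partial_i\partial_j:V^{-1}\to V^1$ is the coefficient of $x_jy_i$ in (1.2). So $\partial_i\partial_j=-\partial_j\partial_i$ for all $i,j$, and
$$\partial_1\partial_2=\partial_3\partial_4=0,\qquad\partial_1\partial_3=N_0,\qquad\partial_1\partial_4=\partial_2\partial_3=N_1,\qquad\partial_2\partial_4=N_2. \tag{2.1}$$

The differential of $M\otimes M$ is $\sum f_iD_i$, where
$$D_i(x\otimes y)=\partial_ix\otimes y+(-1)^{\deg x}\,x\otimes\partial_iy .$$
Again $D_iD_j=-D_jD_i$. Each $D_i$ commutes with the involution $x\otimes y\mapsto(-1)^{\deg x\deg y}\,y\otimes x$. Let $C_\alpha$ be the invariant part of $(M\otimes M)(-c_1)$. Its terms are sums of line bundles independent of $\alpha$, and its differentials are polynomial in $\alpha$. Its end terms are
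$$C_\alpha^{-2}=\mathcal O(-n)\cdot u,\qquad C_\alpha^{2}=\mathcal O(n)\cdot w,$$
where $u=u_1\otimes u_2-u_2\otimes u_1$ and $w=w_1\otimes w_2-w_2\otimes w_1$.

Since $M$ splits locally, the only cohomology sheaf of $C_\alpha$ is $(\mathrm{Sym}^2E_{\alpha,f})(-c_1)$, in degree 0. This is the trace-free part of $\mathrm{End}\,E_{\alpha,f}$, and $H^1\mathcal O(t)=0$. Therefore
$$H^1\mathrm{End}\,E_{\alpha,f}(t)=\mathbb H^1(C_\alpha(t)). \tag{2.2}$$

**Proposition 3.** *For $\alpha\in T$ and $t\in\mathbb Z$,*
$$h^1\mathrm{End}\,E_{\alpha,f}(t)=\dim H^1(\Gamma C_\alpha(t))+\begin{cases}\dim S_{n-4-t}&\text{if } I(\alpha)=0,\\ 0&\text{if } I(\alpha)\ne0.\end{cases}$$

*Proof.* Let $K$ be the Koszul complex of $f$, running from $K^{-2}=\mathcal O(-n)$ to $K^2=\mathcal O(n)$. Its summands are labelled by the exterior monomials in $e_1,\dots,e_4$, and its differential is $\sum f_i\,e_i\wedge$. Both $e_i\wedge$ and $D_i$ raise the twist of a summand by $\deg f_i$, and the $D_i$ anticommute. So
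$$\varphi(e_{i_1}\wedge\dots\wedge e_{i_k})=D_{i_1}\cdots D_{i_k}u$$
defines a morphism of complexes $\varphi:K\to C_\alpha$. In degree $-2$ it is the identity of $\mathcal O(-n)$.

To find $\varphi$ in degree 2, expand $D_1D_2D_3D_4$ on $V^{-1}\otimes V^{-1}$. A product of three $\partial_i$ is zero, so we are left with
$$\partial_1\partial_2\otimes\partial_3\partial_4-\partial_1\partial_3\otimes\partial_2\partial_4+\partial_1\partial_4\otimes\partial_2\partial_3$$
plus the same three terms with the factors exchanged. By (2.1),
$$\begin{aligned}D_1D_2D_3D_4\,u&=(2N_1\otimes N_1-N_0\otimes N_2-N_2\otimes N_0)\,u\\&=\left[2(\alpha_1\alpha_3-\alpha_2^2)-(\alpha_0\alpha_4-2\alpha_1\alpha_3+\alpha_2^2)\right]w=-I(\alpha)\,w.\end{aligned}$$
Thus in degree 2 the map $\varphi$ is multiplication by $-I(\alpha)$ on $\mathcal O(n)$.

The terms $C_\alpha^{-1}$ and $C_\alpha^1$ have the bases $u_j\otimes v_k+v_k\otimes u_j$ and $w_j\otimes v_k+v_k\otimes w_j$. In these bases, the entries of the first and last differentials of $C_\alpha$ are, up to sign, those of $A(f)$ and of $B(f)$. As $N$ is invertible, each set of entries generates the ideal $(f)$. The same holds for the first and last differentials of $K$. Therefore
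$$L(C_\alpha(t))=L(K(t))=\{\xi\in H^3\mathcal O(t-n): f_i\xi=0\text{ for all } i\},\qquad R(C_\alpha(t))=R(K(t))=S_{n+t}.$$
By Serre duality the first space is $(S_{n-4-t})^*$. Naturality of $\delta$, applied to $\varphi$, now gives
$$\delta_{C_\alpha(t)}=-I(\alpha)\,\delta_{K(t)} .$$

The complex $K$ is exact because the $f_i$ have no common zero, so $\delta_{K(t)}$ is injective by Lemma 2. Hence $\ker\delta_{C_\alpha(t)}$ is all of $(S_{n-4-t})^*$ if $I(\alpha)=0$, and is zero otherwise. Lemma 2 and (2.2) finish the proof. ∎

Take $f=(a,b,c,d)$ and $t=-2$. Then $C^1_\alpha(-2)=\mathcal O(-1)^{12}$ has no sections, and $S_{n-4-t}=S_0=\mathbb C$. So the proposition contains the criterion of [LP] and [NT]:
$$h^1\mathrm{End}\,E_\alpha(-2)\ne0\iff I(\alpha)=0. \tag{2.3}$$
This case occurs: $\alpha=(1,0,0,1,0)$ has $I(\alpha)=0$ and $\det N=-1$.

**Theorem 4.** *Assume $q<5p$ and $p+q\ge4$. If $\alpha\in T$ and $h^1\mathrm{End}\,E_\alpha(-2)\ne0$, then $E_{\alpha,f}$ is stable and is a singular point of its moduli scheme.*

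*Proof.* By Lemma 1, $\alpha'\mapsto[E_{\alpha',f}]$ is a morphism $T\to\mathcal M(c_1,c_2)$. The function $\mu(\alpha')=\dim H^1(\Gamma C_{\alpha'})$ is a constant minus the ranks of two matrices polynomial in $\alpha'$. Hence $\mu(\alpha')\le\mu(\alpha)$ for $\alpha'$ near $\alpha$.

We have $I(\alpha)=0$ by (2.3), and $S_{n-4}\neq0$ by (1.1). So for $\alpha'$ near $\alpha$ with $I(\alpha')\ne0$, Proposition 3 gives
$$h^1\mathrm{End}\,E_{\alpha',f}=\mu(\alpha')<\mu(\alpha)+\dim S_{n-4}=h^1\mathrm{End}\,E_{\alpha,f}.$$
Every neighbourhood of $\alpha$ contains such points $\alpha'$. Since the dimension of the tangent space is constant near a smooth point, $[E_{\alpha,f}]$ is singular. ∎

For $E=E_\alpha$ and $(p,q)=(\gamma-\beta,\gamma+\beta)$, the monad $M$ is the one defining the bundle $E_{\beta,\gamma}$ in [AO, (2.1)]. Thus $E_{\beta,\gamma}=E_{\alpha,f}$.

**Main Theorem I** (Ancona–Ottaviani). *Suppose the integers $0\le\beta<\gamma$ satisfy $\gamma\ge2$ and $2\gamma-3\beta>0$. For every $E$ in $\mathcal M(0,2)$ with $h^1\mathrm{End}\,E(-2)\ne0$, and every choice of $f$, the bundle $E_{\beta,\gamma}$ is a singular point of $\mathcal M(0,2\gamma^2-3\beta^2)$.*

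*Proof.* Here $p+q=2\gamma\ge4$ and $5p-q=2(2\gamma-3\beta)>0$. Apply Theorem 4 and (1.3). ∎

Such an $E$ exists by the example after (2.3), so statement 1) of the Summary follows. The case $\beta=0$ is Maggesi's theorem. The case $(\beta,\gamma)=(1,2)$ gives:

**Corollary.** *The scheme $\mathcal M(0,5)$ has singular points.*

## § 3

The case $c_1=-1$ needs no further argument. Let $\beta,\gamma$ be odd, $E=E_\alpha$, and $(p,q)=\left(\frac{\gamma-\beta}2,\frac{\gamma+\beta}2\right)$. Then $m=(\gamma+1)/2$, and $M$ is the monad defining $E_{\beta/2,\gamma/2}$ in [AO, (3.1)].

**Main Theorem II** (Ancona–Ottaviani). *Suppose the odd integers $0<\beta<\gamma$ satisfy $\gamma\ge5$ and $2\gamma-3\beta+1>0$. For every $E$ in $\mathcal M(0,2)$ with $h^1\mathrm{End}\,E(-2)\ne0$, and every choice of $f$, the bundle $E_{\beta/2,\gamma/2}$ is a singular point of $\mathcal M(-1,2(\gamma/2)^2-3(\beta/2)^2+1/4)$.*

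*Proof.* Here $p+q=\gamma\ge5$. The integer $5p-q=2\gamma-3\beta$ is nonnegative and odd, hence positive. Apply Theorem 4 and (1.3). ∎

Statement 2) follows as before. The case $(\beta,\gamma)=(3,5)$ gives:

**Corollary.** *The scheme $\mathcal M(-1,6)$ has singular points.*
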